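\documentclass[letterpaper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[noend]{algorithmic}
\usepackage{algorithm}
\usepackage{times}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{itheorem}{Informal Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\title{\bf Optimal Juntas for Submodular Functions\\
and PMAC Learning in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

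\begin{document}
\maketitle

\begin{abstract}
We are shown the values of an unknown monotone submodular function on uniformly
random sets, and are asked to predict it within a factor $1+\gamma$ on all but
an $\eps$ fraction of its domain. The known algorithms for this task, which is
called PMAC learning, take time exponential in a power of $1/\eps$. Is
polynomial time possible?

\begin{enumerate}
\item We prove that every submodular function $f\colon\bits^n\to[0,1]$ has, for
every $k$, a set of at most $k$ variables that determines it up to a
subgaussian error of variance $O(1/k)$. In particular $O(1/\eps^2)$ variables
suffice for $\ell_2$-error $\eps$. For monotone $f$ of any non-negative range,
$O(\gamma^{-2}\log(1/\eps))$ variables suffice for a factor $1+\gamma$ on a
$1-\eps$ fraction of the cube. Both bounds are tight up to constants. They close
the logarithmic gaps in the two junta theorems of Feldman and Vondr\'ak.

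\item The variables can be found from random examples. This yields a PMAC
learner with running time
$\tilde O(n)\cdot(1/\gamma\eps)^{O(\gamma^{-1}\log(1/\gamma))}$, which is
polynomial in $n$ and $1/\eps$ for every fixed $\gamma>0$. We also show that the
exponent of $1/\eps$ has to be $\Omega(\gamma^{-1}/\log(1/\gamma))$, even for
matroid rank functions and even with value queries.
\end{enumerate}

Our proofs build on the decomposition of Gupta, Hardt, Roth and Ullman, in which
a few elements of large marginal value are fixed and what remains is
concentrated. We measure marginal values under an exponentially reweighted
distribution, and use the FKG inequality to show that this one distribution
accounts for all rare events at once.
\end{abstract}

\thispagestyle{empty}
\setcounter{page}{0}
\pagebreak

\section{Introduction}

Consider a seller who observes what a customer is willing to pay for random
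bundles of $n$ items, and who wants to price bundles that have not come up yet.
The standard assumption is that the customer's valuation
$f\colon\bits^n\to\bR_{\ge0}$ is monotone and submodular. Since values may range
over many orders of magnitude, the seller cares about \emph{relative} error.
Balcan and Harvey~\cite{BH18} formalized this task as \emph{PMAC learning}: from
random labeled examples, find a hypothesis $h$ such that
$h\le f\le(1+\gamma)h$ outside a set of probability~$\eps$.

Under arbitrary distributions no approximation factor much below $n^{1/3}$ can
be achieved~\cite{BH18}. This makes the uniform distribution the basic test
case, and the question there is whether monotone submodular functions can be
learned within a constant factor in time polynomial in $n$ and $1/\eps$. Balcan
and Harvey obtained a factor $O(\log(1/\eps))$ under an additional Lipschitz
assumption. Feldman and Vondr\'ak~\cite{FV16} removed the assumption and reached
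the factor $1+\gamma$, but in time
$\tilde O(n^2)\cdot2^{\tilde O(1/(\gamma\eps)^2)}$. In this work we answer the
question positively, for every constant factor greater than one.

There is a reason why the earlier approach cannot give such a result. It reduces
PMAC learning to learning with additive $\ell_1$-error about $\gamma\eps$, and
that problem needs $2^{\Omega((\gamma\eps)^{-2/3})}$ examples~\cite{FKV13}. To do
better we have to separate the size of an error from its probability. This leads
to a structural question: \emph{How many variables of a submodular function must
be revealed before the rest cause a deviation of $\gamma$ with probability at
most $\eps$?} A function of few variables is called a \emph{junta}. The table of
a junta has polynomial size only if the number of variables is \emph{linear} in
$\log(1/\eps)$, and the best previous bound was quadratic~\cite{FV16}. We show
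that the answer is the same, up to a constant, as it is for linear functions.

\subsection{Overview of our results}

We state the results informally here. All probabilities are with respect to the
uniform distribution, and definitions appear in Section~\ref{sec:prelim}. The
first two theorems are proved in Section~\ref{sec:junta}.

\begin{itheorem}[Concentration around a junta]
For every submodular $f\colon\bits^n\to[0,1]$ and every $k>0$ there is a
submodular function $h$ of at most $k$ variables such that, for all $u>0$,
\[
\Pr\{|f(x)-h(x)|\ge u\}\le2e^{-\Omega(ku^2)}.
\]
In particular, $f$ is within $\eps$ in $\ell_2$ of a function of $O(1/\eps^2)$
variables.
\end{itheorem}

Feldman and Vondr\'ak~\cite{FV16} proved the $\ell_2$ statement with
$O(\eps^{-2}\log(1/\eps))$ variables and observed that $\Omega(\eps^{-2})$ are
necessary. Monotonicity is not needed for this theorem.

\begin{itheorem}[Multiplicative approximation by a junta]
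Every non-negative monotone submodular function is within a factor $1+\gamma$, on
a $1-\eps$ fraction of the cube, of a function of $O(\gamma^{-2}\log(1/\eps))$
variables.
\end{itheorem}

The previous bound was $O(\gamma^{-2}\log(1/\gamma\eps)\log(1/\eps))$~\cite{FV16}.
Ours is tight, and it is false for non-monotone functions
(Remark~\ref{rem:tight}). In Section~\ref{sec:learning} we turn the junta
theorems into an algorithm.

\begin{itheorem}[PMAC learning in polynomial time]
Non-negative monotone submodular functions can be PMAC learned from uniform
random examples, with factor $1+\gamma$ and error $\eps$, in time
\[
\tilde O(n)\cdot(1/\gamma\eps)^{O(\gamma^{-1}\log(1/\gamma))}.
\]
\end{itheorem}

The degree of the polynomial grows as $\gamma$ decreases. In
Section~\ref{sec:lower} we show that it must, at nearly this rate.

\begin{itheorem}[Lower bound]
For small $\gamma$ and $\eps\le\gamma^{12}$, every such learner needs
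$(1/\eps)^{\Omega(\gamma^{-1}/\log(1/\gamma))}$ examples or value queries.
\end{itheorem}

The optimal exponent of $1/\eps$ is thus $\tilde\Theta(1/\gamma)$. A factor
$\log^2(1/\gamma)$ remains between our two bounds on it. We do not know whether
the learning result extends to non-monotone functions, which the slower algorithm
of~\cite{FV16} does handle, or to all product distributions. We have not
optimized constants.

\paragraph{Our techniques.}
We start from an idea of Gupta, Hardt, Roth and Ullman~\cite{GHRU11}. A bounded
submodular function can afford only a few large increments. So one can fix a few
elements of large marginal value, after which the function is Lipschitz and hence
concentrated, whatever the dimension. In~\cite{GHRU11} the elements to be fixed
depend on the input and are found by value queries.

It is tempting to look for one set of variables that makes the function
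Lipschitz with probability $1-\eps$. This asks for too much. In the average of
$m$ disjoint ORs of width $\log_2(1/\eps)$, each variable has marginal value
$1/m$ with probability about $\eps$. Yet for large $m$ none of them matters,
because a noticeable deviation requires many ORs to fail together. What counts is
how the probability of a rare event compares with its effect on the function.

We let exponential weights make this comparison. For a monotone submodular $g$,
give the point $x$ weight $e^{-\theta g(x)}$, and call a variable \emph{heavy} if
it is noticeably biased under the resulting distribution $\nu$. The role of the
range of $g$ in the counting argument of~\cite{GHRU11} is now played by
$\Phi=-\log\E e^{-\theta g}$, and there are only $O(\Phi)$ heavy variables.
Submodularity says exactly that $\nu$ satisfies the hypothesis of the FKG
inequality. We use this to show that the reweightings which arise in bounding the
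tails all lie \emph{above} $\nu$ in the stochastic order. Marginal values
decrease as sets grow, so a variable that is light under $\nu$ is light under all
of them.

The definition has two further benefits. The bias of a variable under $\nu$ can
be estimated from uniform examples by importance sampling. And choosing $\theta$
to give $\Phi$ a prescribed value finds the right scale for a multiplicative
guarantee.

\subsection{Related Work}

\paragraph{Structure of submodular functions.}
The decomposition of~\cite{GHRU11} relies on dimension-free concentration for
Lipschitz submodular functions~\cite{BLM00,Von10,BH18}. Feldman, Kothari and
Vondr\'ak~\cite{FKV13} recast it as a decision tree of low rank and derived an
approximation by a junta of size $2^{O(1/\eps^2)}$. The closest work to ours is
that of Feldman and Vondr\'ak~\cite{FV16}, whose bounds were quoted above. They
choose variables greedily, according to marginal values at a sparse random set,
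and amplify with the boosting lemma of Goemans and Vondr\'ak~\cite{GV06}. The
sparsity costs a logarithm. The same logarithm appears in the recent extension to
$k$-submodular functions by Haris and Palit~\cite{HP26}. Our
Claim~\ref{clm:boost} is a weighted form of the boosting lemma, used only at
constant density. Distributions proportional to $e^{-g}$ with $g$ submodular are
well known in probabilistic modeling~\cite{DK14}.

\paragraph{Learning with additive error.}
Cheraghchi, Klivans, Kothari and Lee~\cite{CKKL12} proved that submodular
functions are stable under noise, and used this to learn them by low-degree
polynomials. The last step of our learner combines a one-sided version of their
smoothing with the low-degree algorithm of Linial, Mansour and
Nisan~\cite{LMN93}. Faster additive learners were given
in~\cite{FKV13,FV16,FV15}. Using them in the reduction of~\cite{FV16} still leaves
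a running time exponential in a power of $1/\eps$, as the lower bound
of~\cite{FKV13} dictates.

\paragraph{Learning with multiplicative error.}
Besides the results of~\cite{BH18,FV16} already discussed, Feldman and
Kothari~\cite{FK14} gave a PMAC learner for the subclass of coverage functions
that is polynomial in $n$, $1/\eps$ and $1/\gamma$. Our lower bound rules out such
a guarantee for matroid rank functions. The matroids we use for it are a simple
case of the constructions in~\cite{BH18,BKSYY23}, and only the choice of
parameters is ours.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Submodularity.}
We identify points of $\bits^n$ with subsets of $[n]$. The words
\emph{increasing} (or \emph{monotone}) and \emph{decreasing} refer to inclusion
and are meant in the weak sense. The \emph{marginal value} of $i$ is
$\partial_if(x)=f(x\cup\{i\})-f(x\setminus\{i\})$, which does not depend on
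$x_i$. A function is \emph{submodular} if $f(x\cup y)+f(x\cap y)\le f(x)+f(y)$ for
all $x,y$, or equivalently if every $\partial_if$ is decreasing. If $f$ is
monotone and submodular, then so is $\min\{f,M\}$ for every constant $M$. We write
$a_+=\max\{a,0\}$ and $a_-=\max\{-a,0\}$. Logarithms are natural unless a base is
shown.

\paragraph{Juntas and PMAC learning.}
Let $\mu_p$ be the product distribution on $\bits^n$ with $\Pr\{x_i=1\}=p$, and
let $\mu=\mu_{1/2}$. Expectations and probabilities without a subscript are
over $\mu$. For $J\subseteq[n]$ put $f_J(x)=\E[f\mid x_J]$. Passing from $f$ to
$f_J$ preserves monotonicity, submodularity and bounds on the range.

\begin{definition}[\cite{BH18}]
A function $h$ is a \emph{$(\gamma,\eps)$-approximation} of
$f\colon\bits^n\to\bR_{\ge0}$ if
\[
\Pr\{h(x)\le f(x)\le(1+\gamma)h(x)\}\ge1-\eps .
\]
A \emph{PMAC learner} receives independent examples $(x,f(x))$ with $x\sim\mu$,
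and outputs a $(\gamma,\eps)$-approximation of $f$ with probability at least
$1-\delta$.
\end{definition}

In running times, an arithmetic operation on labels counts as one step.

\paragraph{Correlation inequalities.}
A strictly positive distribution $\nu$ on a Boolean cube is
\emph{log-supermodular} if $\nu(x\cup y)\nu(x\cap y)\ge\nu(x)\nu(y)$ for all
$x,y$. This holds for $\mu_p$, and for the distribution proportional to
$e^{-\theta g}\mu_p$ whenever $g$ is submodular and $\theta\ge0$. It is preserved
by taking products and by conditioning on the values of some coordinates.

\begin{lemma}[FKG inequality~\cite{FKG71}]
\label{lem:fkg}
If $\nu$ is log-supermodular and $u,v$ are both decreasing, then
$\E_\nu[uv]\ge\E_\nu[u]\E_\nu[v]$.
\end{lemma}

We will mostly use the following immediate consequence. Let $\nu$ be
log-supermodular and $v$ decreasing. If the density of $\sigma$ with respect to
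$\nu$ is increasing, then $\E_\sigma v\le\E_\nu v$. If the density is decreasing,
then $\E_\sigma v\ge\E_\nu v$.

\paragraph{An exponential martingale.}
Fix $J\subseteq[n]$. Order the coordinates by listing $J$ first and the others in
their natural order, and let $x_{\prec i}$ denote the coordinates before $i$. For
$\varphi\colon\bits^n\to\bR$, $i\notin J$ and $s\in\bR$, define
\[
D_i\varphi=\E[\partial_i\varphi\mid x_{\prec i}],
\qquad
R_s[\varphi]=\sum_{i\notin J}\log\cosh\Big(\frac s2D_i\varphi\Big).
\]
Note that $R_s=R_{-s}$. The Doob decomposition reads
$\varphi-\varphi_J=\sum_{i\notin J}(x_i-\frac12)D_i\varphi$, and so
\begin{equation}
\label{eq:mart}
\exp\big(s(\varphi-\varphi_J)-R_s[\varphi]\big)
=\prod_{i\notin J}\frac{\exp(s(x_i-\frac12)D_i\varphi)}{\cosh(sD_i\varphi/2)} .
\end{equation}
The $i$th factor has mean one given $x_{\prec i}$. Hence~\eqref{eq:mart} is a
probability density with respect to $\mu$.

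\begin{fact}
\label{fact:cs}
For every $t\in\bR$ we have
$\E e^{t(\varphi-\varphi_J)}\le\big(\E e^{R_{2t}[\varphi]}\big)^{1/2}$.
\end{fact}
\begin{proof}
Write the integrand as the product of $e^{R_{2t}[\varphi]/2}$ and the square root
of~\eqref{eq:mart} at $s=2t$, and apply Cauchy--Schwarz.
\end{proof}

\section{Approximating Submodular Functions by Juntas}
\label{sec:junta}

The main work of this section is a structure lemma for monotone functions. It
makes no assumption on the range of the function. The multiplicative junta
theorem follows from it by a choice of scale, and the theorem for non-monotone
functions by a reduction.

\subsection{Monotone Submodular Functions}

Algorithm~\ref{alg:heavy} specifies the variables that we keep. For now we treat
it as a definition, and in Section~\ref{sec:learning} we implement it from
examples.

\begin{algorithm}
\caption{Selecting the heavy variables}
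\label{alg:heavy}
\textbf{Input:} A monotone submodular function $g\colon\bits^n\to\bR_{\ge0}$, and
parameters $\theta>0$ and $\eta\in(0,1]$.
\begin{algorithmic}
\STATE \textbf{Let} $\Phi=-\log\E e^{-\theta g}$, and let $\nu$ be the
distribution $\nu(x)=e^{\Phi-\theta g(x)}\mu(x)$.
\FOR{$i\in[n]$}
\STATE \textbf{Let} $b_i=\log\big(\nu\{x_i=0\}/\nu\{x_i=1\}\big)$.
\ENDFOR
\end{algorithmic}
\textbf{Output:} the set $H=\{i: b_i>\eta\}$.
\end{algorithm}

\begin{lemma}
\label{lem:structure}
In Algorithm~\ref{alg:heavy} all $b_i$ are non-negative, and the following hold.
\begin{enumerate}
\item\emph{(Size)} $\sum_i\min\{b_i,1\}\le4\Phi$. In particular
$|H|\le4\Phi/\eta$.
\item\emph{(Concentration)} For every $J\supseteq H$ and $0\le s\le\theta/2$,
\begin{equation}
\label{eq:R}
\E e^{R_s[g]}\le\exp\big(16\sqrt\eta\,\Phi s^2/\theta^2\big).
\end{equation}
Consequently, for $|t|\le\theta/4$,
\begin{equation}
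\label{eq:mgf}
\E e^{t(g-g_J)}\le\exp\big(32\sqrt\eta\,\Phi t^2/\theta^2\big).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
We need the reweighted distribution at several strengths and densities. For
$s\ge0$ and $p\in(0,1)$, let $\nu_{s,p}$ be proportional to $e^{-sg}\mu_p$, and
write $\nu_s=\nu_{s,1/2}$. All of these are log-supermodular. Put
$\Phi(p)=-\log\E_{\mu_p}e^{-\theta g}$, and define $b_i(p)$ by
\[
\frac{\nu_{\theta,p}\{x_i=1\}}{\nu_{\theta,p}\{x_i=0\}}=\frac p{1-p}\,e^{-b_i(p)} .
\]
Thus $\Phi=\Phi(1/2)$ and $b_i=b_i(1/2)$. Pairing each point that omits $i$ with
the point obtained by adding $i$ gives
\begin{equation}
\label{eq:b}
e^{-b_i(p)}=\E_{\nu_{\theta,p}}\big[e^{-\theta\partial_ig}\mid x_i=0\big].
\end{equation}
Since $g$ is monotone, $b_i(p)\ge0$. Item~1 is the case $p=1/2$ of our first
claim.

\begin{claim}[Size]
\label{clm:size}
$\sum_i\min\{b_i(p),1\}\le2\Phi(p)/p$.
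\end{claim}
\begin{proof}
The events $\{x_i=0\}$ are decreasing. By $g(\emptyset)\ge0$ and repeated use of
Lemma~\ref{lem:fkg},
\[
(1-p)^ne^{\Phi(p)}\ge\nu_{\theta,p}(\emptyset)\ge\prod_i\nu_{\theta,p}\{x_i=0\}
=\prod_i\frac{1-p}{1-p(1-e^{-b_i(p)})} .
\]
Taking logarithms gives $\Phi(p)\ge p\sum_i(1-e^{-b_i(p)})$. Finally,
$1-e^{-b}\ge\frac12\min\{b,1\}$ for $b\ge0$.
\end{proof}

\paragraph{Marginal values of light variables.}
A small bias at strength $\theta$ forces the marginal value to have an
exponential tail at every smaller strength.

\begin{claim}
\label{clm:tail}
For $0\le s\le\theta$ we have
$\E_{\nu_{s,p}}e^{(\theta-s)\partial_ig}\le e^{b_i(p)}$.
\end{claim}
\begin{proof}
We work on the cube of sets $y\subseteq[n]\setminus\{i\}$, and write
$d(y)=\partial_ig(y)$. The marginal of $\nu_{s,p}$ on this cube is proportional to
$\mu_p(y)e^{-sg(y)}(1-p+pe^{-sd(y)})$. Let $\tau$ be this marginal reweighted by
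$e^{(\theta-s)d(y)}$. Let $\nu^0$ be $\nu_{\theta,p}$ conditioned on $x_i=0$, which
is proportional to $\mu_p(y)e^{-\theta g(y)}$. The density of $\tau$ with respect
to $\nu^0$ is proportional to
\[
e^{(\theta-s)g(y\cup\{i\})}\,\big(1-p+pe^{-sd(y)}\big).
\]
Both factors are positive and increasing, the first by monotonicity and the
second by submodularity. The function $e^{-(\theta-s)d}$ is increasing as well.
Hence Lemma~\ref{lem:fkg} and~\eqref{eq:b} give
\[
\frac1{\E_{\nu_{s,p}}e^{(\theta-s)d}}
=\E_\tau e^{-(\theta-s)d}\ge\E_{\nu^0}e^{-(\theta-s)d}
\ge\E_{\nu^0}e^{-\theta d}=e^{-b_i(p)} . \qedhere
\]
\end{proof}

Next we bound a second moment at density $1/2$ by a first moment at the lower
density $q=1-1/\sqrt2$. Note that $q>1/4$.

\begin{claim}
\label{clm:boost}
For $s\ge0$ we have
$\E_{\nu_s}(\partial_ig)^2\le\big(\E_{\nu_{s,q}}\partial_ig\big)^2$.
\end{claim}
\begin{proof}
The union of two independent samples of $\mu_q$ is uniform. So if $(y,y')$ has the
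distribution $\sigma$ proportional to $e^{-sg(y\cup y')}\mu_q(y)\mu_q(y')$, then
$y\cup y'$ has distribution $\nu_s$. The density of $\sigma$ with respect to
$\nu_{s,q}\times\nu_{s,q}$ is proportional to $e^{sG(y,y')}$, where
$G(y,y')=g(y)+g(y')-g(y\cup y')$. Adding a new element $j$ to $y$ changes $G$ by
$\partial_jg(y)\ge0$ if $j\in y'$, and by
$\partial_jg(y)-\partial_jg(y\cup y')\ge0$ otherwise. By symmetry $G$ is
increasing in the pair $(y,y')$. As $\partial_ig$ is non-negative and decreasing,
\[
\E_{\nu_s}(\partial_ig)^2=\E_\sigma\big[\partial_ig(y\cup y')^2\big]
\le\E_\sigma\big[\partial_ig(y)\,\partial_ig(y')\big]
\le\big(\E_{\nu_{s,q}}\partial_ig\big)^2,
\]
where the last step is Lemma~\ref{lem:fkg} on the cube $\bits^{2n}$.
\end{proof}

\begin{claim}
\label{clm:variance}
For $0\le s\le\theta/2$ we have
$\sum_{i\notin H}\E_{\nu_s}(\partial_ig)^2\le128\sqrt\eta\,\Phi/\theta^2$.
\end{claim}
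\begin{proof}
Fix $i\notin H$ and let $v_i=\theta^2\E_{\nu_s}(\partial_ig)^2$. By
Claim~\ref{clm:tail},
\begin{equation}
\label{eq:half}
\E_{\nu_{s,p}}e^{\theta\partial_ig/2}\le e^{b_i(p)}\qquad\text{for every }p.
\end{equation}
Take $p=1/2$ and use $e^a\ge1+a^2/2$ for $a\ge0$. This gives
$v_i/8\le e^\eta-1\le2\eta$, so $v_i\le16\eta$. Now take $p=q$. Jensen's
inequality turns~\eqref{eq:half} into $\theta\E_{\nu_{s,q}}\partial_ig\le2b_i(q)$,
so $v_i\le4b_i(q)^2$ by Claim~\ref{clm:boost}. The geometric mean of the two bounds
is $8\sqrt\eta\,b_i(q)$, and the first bound is at most $16\sqrt\eta$. Therefore
\[
v_i\le16\sqrt\eta\,\min\{b_i(q),1\}.
\]
We sum over $i$ using Claim~\ref{clm:size}. Since $g$ is monotone and $q<1/2$, we
have $\Phi(q)\le\Phi$, and so $2\Phi(q)/q\le8\Phi$.
\end{proof}

\paragraph{Proof of Item~2.}
Fix $J\supseteq H$ and $s\ge0$. Write $R=R_s[g]$ and $Z=\E e^{-s(g-g_J)}$. Each
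$D_ig$ is non-negative and decreasing, so $R$ is decreasing. We compare $R$ with
the lower tail of $g$, and then the lower tail with the marginal values.

\begin{claim}
\label{clm:RZ}
$\E e^R\le Z$.
\end{claim}
\begin{proof}
By~\eqref{eq:mart}, $\pi=e^{-s(g-g_J)-R}\mu$ is a probability distribution. Under
$\pi$ the coordinates in $J$ are uniform, and for $i\notin J$,
\[
\pi\{x_i=1\mid x_{\prec i}\}=\frac{e^{-sD_ig/2}}{2\cosh(sD_ig/2)}\le\frac12 .
\]
Generating coordinates one at a time, we can couple a sample of $\pi$ with a
sample of $\mu$ that contains it. Since $R$ is decreasing,
$\E e^R\le\E_\pi e^R=Z$.
\end{proof}

\begin{claim}
\label{clm:Z}
$\log Z\le\frac{s^2}8\sum_{i\notin J}\E_{\nu_s}(\partial_ig)^2$.
\end{claim}
\begin{proof}
Let $\sigma=e^{-s(g-g_J)}\mu/Z$. By~\eqref{eq:mart} we have
$\E_\sigma e^{-R}=1/Z$. Jensen's inequality and $\log\cosh a\le a^2/2$ give
\[
\log Z\le\E_\sigma R\le\frac{s^2}8\sum_{i\notin J}\E_\sigma(D_ig)^2 .
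\]
The density of $\sigma$ with respect to $\nu_s$ is proportional to $e^{sg_J}$,
which is increasing, while $(D_ig)^2$ is decreasing. Hence
$\E_\sigma(D_ig)^2\le\E_{\nu_s}(D_ig)^2$ by Lemma~\ref{lem:fkg}.

Now fix $x_{\prec i}$. On the remaining coordinates, the conditional distribution
of $\nu_s$ has a decreasing density with respect to the uniform distribution. So
Lemma~\ref{lem:fkg} gives
\[
0\le D_ig=\E[\partial_ig\mid x_{\prec i}]\le\E_{\nu_s}[\partial_ig\mid x_{\prec i}].
\]
Squaring and applying Jensen's inequality, we get
$\E_{\nu_s}(D_ig)^2\le\E_{\nu_s}(\partial_ig)^2$.
\end{proof}

Claims~\ref{clm:variance}, \ref{clm:RZ} and~\ref{clm:Z} together
give~\eqref{eq:R}. Fact~\ref{fact:cs} then gives~\eqref{eq:mgf}, which finishes
the proof of Lemma~\ref{lem:structure}.
\end{proof}

To obtain relative error we fix the value of $\Phi$ and solve for $\theta$.

\begin{theorem}
\label{thm:mult}
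Let $f\colon\bits^n\to\bR_{\ge0}$ be monotone and submodular, and let
$\gamma,\eps\in(0,1]$. Then $f$ has a monotone submodular
$(\gamma,\eps)$-approximation that depends on at most
$2^{15}\gamma^{-2}\log(3/\eps)$ variables.
\end{theorem}
\begin{proof}
Let $k=2^{13}\gamma^{-2}\log(3/\eps)$. Suppose first that
$\Pr\{f=0\}\ge e^{-k}$. Then $f(\emptyset)=0$. Let $P=\{i:f(\{i\})>0\}$. For
$i\notin P$ we have $0\le\partial_if\le\partial_if(\emptyset)=0$, so $f$ depends
only on $P$. As $f(x)=0$ forces $x\cap P=\emptyset$, we have $2^{-|P|}\ge e^{-k}$.
Thus $|P|\le2k$, and $f$ itself is the required function.

Otherwise, the continuous function $\theta\mapsto-\log\E e^{-\theta f}$ starts at
$0$ and has a limit greater than $k$. Choose $\theta$ for which it equals $k$, and
apply Lemma~\ref{lem:structure} with $g=f$, $\eta=1$ and $J=H$. Then $|J|\le4k$.
By Markov's inequality,
\[
\Pr\{f\le k/(2\theta)\}\le e^{k/2}\E e^{-\theta f}=e^{-k/2}\le\eps/3 .
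\]
By~\eqref{eq:mgf} with $t=\pm\gamma\theta/512$,
\[
\Pr\{|f-f_J|>\gamma k/(8\theta)\}
\le2\exp\Big(-\frac{\gamma^2k}{2^{12}}+\frac{\gamma^2k}{2^{13}}\Big)=2\eps/3 .
\]
Outside these two events $|f-f_J|\le\gamma f/4$. Since
$(1+\gamma/4)/(1-\gamma/4)\le1+\gamma$, the function $h=f_J/(1+\gamma/4)$ then
satisfies $h\le f\le(1+\gamma)h$.
\end{proof}

\subsection{Non-monotone Submodular Functions}

The quantity $R_s[f]$ depends only on the magnitudes of the $D_if$. It is
therefore enough to bound the positive and the negative parts of the marginal
values of $f$ by marginal values of monotone functions.

\begin{lemma}
\label{lem:dominate}
For every submodular $f\colon\bits^n\to[0,1]$ there is a monotone submodular
$g\colon\bits^n\to[0,4]$ with $\partial_ig(x)\ge(\partial_if(x))_+$ for all $i$
and $x$.
\end{lemma}
\begin{proof}
Let $w$ be a uniformly random set, let $c_i=\E_w(\partial_if(w))_-$, and define
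\[
g(x)=2\E_w[f(x\cap w)-f(\emptyset)]+\sum_{i\in x}c_i .
\]
This function is submodular and $g(\emptyset)=0$. As $i\in w$ with probability
$1/2$, independently of the rest of $w$, we have
$\partial_ig(x)=\E_w\partial_if(x\cap w)+c_i$. Submodularity gives
$(\partial_if(x\cap w))_-\le(\partial_if(w))_-$, and hence
\[
\partial_ig(x)\ge\E_w(\partial_if(x\cap w))_+\ge(\partial_if(x))_+ .
\]
In particular $g$ is monotone. To bound it, fix $w$ and let
$N=\{i\notin w:\partial_if(w)<0\}$. Then
\[
\sum_{i\notin w}(\partial_if(w))_-=-\sum_{i\in N}\partial_if(w)
\le f(w)-f(w\cup N)\le1 .
\]
Averaging over $w$ gives $\sum_ic_i\le2$, so $g\le4$.
\end{proof}

\begin{theorem}
\label{thm:subgaussian}
Let $f\colon\bits^n\to[0,1]$ be submodular and let $k>0$. There is a set $J$ of at
most $k$ variables such that
\[
\E e^{t(f-f_J)}\le\exp(2^{13}t^2/k)\qquad\text{for all }t\in\bR .
\]
Consequently $\E(f-f_J)^2\le2^{14}/k$, and
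$\Pr\{|f-f_J|\ge u\}\le2\exp(-ku^2/2^{15})$ for all $u>0$.
\end{theorem}
\begin{proof}
Write $\bar x=[n]\setminus x$. The function $f'(x)=f(\bar x)$ is submodular, and
$\partial_if'(\bar x)=-\partial_if(x)$. Let $g$ and $g'$ be obtained by applying
Lemma~\ref{lem:dominate} to $f$ and $f'$. Run Algorithm~\ref{alg:heavy} on each of
them with $\theta=k/32$ and $\eta=1$, and let $J$ be the union of the two outputs.
In both runs $\Phi\le4\theta$, so $|J|\le32\theta=k$.

We have $-\partial_ig'(\bar x)\le\partial_if(x)\le\partial_ig(x)$. Averaging over
the coordinates that follow $x_{\prec i}$ gives
$|D_if(x)|\le\max\{D_ig(x),D_ig'(\bar x)\}$, and therefore
\[
R_s[f](x)\le R_s[g](x)+R_s[g'](\bar x).
\]
The first term on the right is decreasing in $x$ and the second is increasing. By
Lemma~\ref{lem:fkg} and~\eqref{eq:R}, for $0\le s\le\theta/2$,
\[
\E e^{R_s[f]}\le\E e^{R_s[g]}\cdot\E e^{R_s[g']}\le\exp(128s^2/\theta).
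\]
Fact~\ref{fact:cs} now gives $\E e^{t(f-f_J)}\le\exp(256t^2/\theta)$ for
$|t|\le\theta/4$. For $|t|>\theta/4$ the same bound holds because
$t(f-f_J)\le|t|\le4t^2/\theta$. This is the first assertion. The variance bound
follows by letting $t\to0$, and the tail bound from Markov's inequality with
$t=\pm ku/2^{14}$.
\end{proof}

\begin{remark}[Optimality]
\label{rem:tight}
The average of $2k$ variables is at squared distance at least $1/(16k)$ from
every function of $k$ variables. So Theorem~\ref{thm:subgaussian} is tight.

For Theorem~\ref{thm:mult}, let $\gamma,\eps$ be small and let $f(x)=|x|$ on $m$
variables. Suppose $h$ depends on at most $m/2$ of them, and fix their values. Then
$h\le f\le(1+\gamma)h$ confines a sum of at least $m/2$ fair bits to an interval of
length at most $\gamma m$. By the standard lower bound on binomial tails, this
fails with probability $e^{-O(1+\gamma^2m)}$. That exceeds $\sqrt\eps$ for some
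$m=\Theta(\gamma^{-2}\log(1/\eps))$, so the theorem is tight.

Without monotonicity the theorem is false. With the same $m$, take disjoint blocks
$Y_1,\dots,Y_L$ of $m$ variables and further variables $z_1,\dots,z_L$, where
$L=\lfloor\frac12\log_2(1/\eps)\rfloor$. The directed cut function
$f=\sum_{j}(2m)^{-j}(1-z_j)|x\cap Y_j|$ is non-negative and submodular. With
probability $2^{-j}\ge\sqrt\eps$, the first zero among the $z$'s is $z_j$. In that
case $(2m)^jf=|x\cap Y_j|+\xi$, where $\xi\in[0,1]$ does not depend on $Y_j$. By the
previous argument, a $(\gamma,\eps)$-approximation must depend on more than half of
every block, and so on $\Omega(\gamma^{-2}\log^2(1/\eps))$ variables.
\end{remark}

\section{Applications to PMAC learning}
\label{sec:learning}

We first learn bounded functions with an additive error that is small outside a
rare event. We then apply that learner at each relevant scale.

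\subsection{Additive error with high probability}

Tabulating the junta of Theorem~\ref{thm:subgaussian} would give an exponent
quadratic in the inverse accuracy. We save a factor in two places. The parameter
$\eta$ of Lemma~\ref{lem:structure} lets us use a smaller $\theta$, at the price of
a somewhat larger junta. And in place of a table we learn a polynomial of low
degree. Let $\chi_i(x)=2x_i-1$ and $\chi_S=\prod_{i\in S}\chi_i$.

\begin{algorithm}
\caption{Learning a bounded monotone submodular function}
\label{alg:additive}
\textbf{Input:} Uniform examples of $g\colon\bits^n\to[0,1]$, and parameters
$\alpha,\beta\in(0,1/2]$.
\begin{algorithmic}
\STATE \textbf{Let} $\Lambda=\log\frac4{\alpha\beta}$, \ $\theta=32\Lambda/\alpha$, \
$\eta=(\alpha/64)^2$, \ $\lambda=\alpha/4$, \ $d=\lceil\Lambda/\lambda\rceil$.
\STATE \textbf{Estimate} each
$b_i=\log\big(\E[e^{-\theta g}(1-x_i)]/\E[e^{-\theta g}x_i]\big)$ to within $\eta/4$.
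\STATE \textbf{Let} $J$ be the set of $i$ whose estimate exceeds $3\eta/4$. Abort if
$|J|>8\theta/\eta$.
\STATE \textbf{Let} $K$ be the number of sets $S\subseteq J$ with $|S|\le d$.
\FOR{each such set $S$}
\STATE \textbf{Let}
$\kappa_S=(1-\lambda)^{|S|}\chi_S\prod_{i\in J\setminus S}(1-\lambda\chi_i)$.
\STATE \textbf{Estimate} $\E[g\kappa_S]$ to within $e^{-\Lambda}/\sqrt K$ from fresh
examples, and call the result $a_S$.
\ENDFOR
\end{algorithmic}
\textbf{Output:} the polynomial $h=\sum_Sa_S\chi_S$.
\end{algorithm}

\begin{proposition}
\label{prop:additive}
Let $g\colon\bits^n\to[0,1]$ be monotone and submodular. With probability at least
$1-\delta$, Algorithm~\ref{alg:additive} outputs $h$ with
$\Pr\{|g-h|>\alpha\}\le\beta$. It uses $N\log(n/\delta)$ examples and time
$nN\log(n/\delta)$, where $N=(1/\alpha\beta)^{O(\alpha^{-1}\log(1/\alpha))}$.
\end{proposition}
\begin{proof}
Assume for now that all estimates have the stated accuracy. The numbers $b_i$ are
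those of Algorithm~\ref{alg:heavy}, and $\Phi\le\theta$. The set $J$ contains every
$i$ with $b_i>\eta$, and only indices with $b_i>\eta/2$. By
Lemma~\ref{lem:structure}, $|J|\le8\theta/\eta=2^{20}\Lambda/\alpha^3$, so the
algorithm does not abort. By~\eqref{eq:mgf} with $t=\pm\theta/4$,
\begin{equation}
\label{eq:step1}
\Pr\{|g-g_J|>\alpha/4\}\le2\exp\Big(-\frac{\alpha\theta}{16}+2\sqrt\eta\,\theta\Big)
=2e^{-\Lambda}\le\beta/2 .
\end{equation}

We view $g_J$ as a function on subsets of $J$. For $x\subseteq J$, let $y$ be
obtained by deleting each element of $x$ independently with probability $\lambda$,
and put $G(x)=\E[g_J(y)\mid x]$. Monotonicity gives $G\le g_J$. For a bound in the
other direction, add the elements of $x$ one at a time in a fixed order, and let
$m_i$ be the increment of $g_J$ caused by $i$. By submodularity
$g_J(y)\ge g_J(\emptyset)+\sum_{i\in y}m_i$, so $G\ge(1-\lambda)g_J$. Thus
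\begin{equation}
\label{eq:step2}
|G-g_J|\le\alpha/4\quad\text{everywhere.}
\end{equation}

When $x$ is uniform, $y$ has distribution $\mu_{(1-\lambda)/2}$. Let
$\psi_i=(\chi_i+\lambda)/\sqrt{1-\lambda^2}$. The products $\psi_S$ form an
orthonormal basis for this distribution, and $\E[\psi_i(y)\mid x]=\rho\chi_i(x)$,
where $\rho=\sqrt{(1-\lambda)/(1+\lambda)}\le e^{-\lambda}$. Expanding $g_J$ in this
basis shows that the Fourier coefficients of $G$ are
$\widehat G(S)=\rho^{|S|}\E[g_J(y)\psi_S(y)]$. By Parseval's identity,
\[
\sum_{|S|>d}\widehat G(S)^2\le e^{-2\lambda d}\le e^{-2\Lambda}.
\]
The density of $y$ with respect to the uniform distribution is
$\prod_{i\in J}(1-\lambda\chi_i)$, and
$\rho\psi_i\cdot(1-\lambda\chi_i)=(1-\lambda)\chi_i$. Hence
$\widehat G(S)=\E[g_J\kappa_S]=\E[g\kappa_S]$, the quantity that $a_S$ estimates. It
follows that $\E(h-G)^2\le2e^{-2\Lambda}$, and so
\begin{equation}
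\label{eq:step3}
\Pr\{|h-G|>\alpha/2\}\le8e^{-2\Lambda}/\alpha^2\le\beta/2 .
\end{equation}
Combining~\eqref{eq:step1}, \eqref{eq:step2} and~\eqref{eq:step3} proves the error
bound.

It remains to count examples. Both expectations in the definition of $b_i$ are at
least $e^{-\theta}/2$, so it suffices to know them to within $\eta e^{-\theta}/32$.
By Hoeffding's inequality, $O(e^{2\theta}\eta^{-2}\log(n/\delta))$ examples achieve
this for all $i$ with probability $1-\delta/2$. Next,
\[
\E(g\kappa_S)^2\le(1+\lambda^2)^{|J|}=e^{O(\Lambda/\alpha)},
\qquad
K\le\Big(\frac{2^{20}e\Lambda}{\alpha^3d}\Big)^d\le\Big(\frac{2^{20}}{\alpha^2}\Big)^d .
\]
The median-of-means estimator therefore finds all the $a_S$, with probability
$1-\delta/2$, from $Ke^{2\Lambda}e^{O(\Lambda/\alpha)}\log(K/\delta)$ examples. Each
of $e^\theta$, $K$ and $e^{\Lambda/\alpha}$ is
$\exp(O(\Lambda\alpha^{-1}\log(1/\alpha)))$, and each example is processed in time
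$O(n+K|J|)$.
\end{proof}

\subsection{Multiplicative error}

Truncating $f$ at a value $M$ slightly above $f(x)$ turns additive error into
relative error at $x$. Theorem~\ref{thm:mult} guarantees that few values of $M$ are
needed.

\begin{theorem}
\label{thm:pmac}
Let $\gamma,\eps,\delta\in(0,1/2]$. There is a PMAC learner for monotone submodular
functions $f\colon\bits^n\to\bR_{\ge0}$ that uses $N\log(n/\delta)$ uniform examples
and time $nN\log(n/\delta)$, where
\[
N=(1/\gamma\eps)^{O(\gamma^{-1}\log(1/\gamma))}.
\]
Its hypothesis can be evaluated in time $N$.
\end{theorem}
\begin{proof}
Say that $x$ has \emph{scale} $M$ if $M$ is an integer power of two and
$M/4<f(x)\le M/2$. By Theorem~\ref{thm:mult}, $f$ has a $(1,\eps/8)$-approximation
that takes $\eps^{-O(1)}$ values. So there is a known number $L=\eps^{-O(1)}$, and an
unknown list of at most $L$ scales, such that with probability at least $1-\eps/8$
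either $f(x)=0$ or the scale of $x$ is on the list.

The learner draws $O((L/\eps)\log(L/\delta))$ examples, and lets $\cM$ be the set of
scales whose empirical frequency is at least $\eps/(8L)$. Then $|\cM|\le8L/\eps$. By
the Chernoff bound, with probability $1-\delta/2$ the set $\cM$ contains every
scale on the list whose probability is at least $\eps/(4L)$. In that case, for all
but a $3\eps/8$ fraction of $x$, either $f(x)=0$ or the scale of $x$ is in $\cM$.

For $M\in\cM$ let $g_M=\min\{f,M\}/M$. Let $g_0$ be the indicator of $f>0$, which is
the limit of these functions as $M\to0$. All of them are monotone and submodular
with range in $[0,1]$, and their examples can be computed from examples of $f$. The
learner runs Algorithm~\ref{alg:additive} on each, with $\alpha=\gamma/16$,
$\beta=\eps/(2|\cM|+2)$ and failure probability $\delta/(2|\cM|+2)$. Call the results
$h_M$ and $h_0$. The hypothesis is as follows. If $h_0(x)<1/2$, or if no $M\in\cM$ has
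$h_M(x)\le3/4$, put $h(x)=0$. Otherwise take the smallest such $M$ and put
\[
h(x)=\frac{M\,h_M(x)_+}{1+\gamma/4}.
\]

With probability $1-\delta$ all the steps succeed. Then for all but an $\eps$
fraction of $x$, every one of the learned functions is accurate to within $\alpha$
at $x$, and either $f(x)=0$ or $x$ has a scale $M^*\in\cM$. In the first case
$h(x)=0$. In the second, $h_0(x)>1/2$ and $h_{M^*}(x)\le1/2+\alpha\le3/4$, so the
hypothesis uses some $M\le M^*$. For this $M$ we have $g_M(x)\le3/4+\alpha<1$, which
means $f(x)=Mg_M(x)$. Therefore
\[
|Mh_M(x)-f(x)|\le\alpha M^*\le4\alpha f(x)=\gamma f(x)/4,
\]
and $h(x)\le f(x)\le(1+\gamma)h(x)$. The resource bounds follow from
Proposition~\ref{prop:additive}, because $|\cM|$ and $1/\beta$ are $\eps^{-O(1)}$.
\end{proof}

\section{A lower bound on the exponent}
\label{sec:lower}

We hide one bit at each word of an error-correcting code, by deciding whether to
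lower the rank of a uniform matroid there. The code is dense enough that the
learner cannot ignore it.

\begin{theorem}
\label{thm:lower}
Let $\gamma\le1/100$, let $\eps\le\gamma^{12}$, and let
$n\ge\log(1/\eps)/(6\gamma\log(1/\gamma))$. Suppose an algorithm outputs a
$(\gamma,\eps)$-approximation of every matroid rank function on $[n]$ with
probability at least $2/3$. Then it uses
$(1/\eps)^{\Omega(\gamma^{-1}/\log(1/\gamma))}$ examples or value queries.
\end{theorem}
\begin{proof}
Put $r=\lfloor\log(1/\eps)/(12\log(1/\gamma))\rfloor\ge1$ and
$m=\lfloor r/\gamma\rfloor$. Then $2m\le n$, and our functions will depend only on
$[2m]$. Let $\cC$ be a maximal family of $m$-element subsets of $[2m]$ whose pairwise
symmetric differences have size at least $4r$. By maximality,
\[
|\cC|\ge\frac{\binom{2m}m}{\sum_{j\le4r}\binom{2m}j}
\ge\frac{4^m}{(2m+1)(em/2r)^{4r}}\ge4^m\gamma^{11r}.
\]
Since $\gamma^{12r}\ge\eps$, this gives $|\cC|/4^m\ge100\eps$. Since
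$11\log_2(1/\gamma)\le1/\gamma-1$, it also gives $|\cC|\ge2^m$. For
$\cB\subseteq\cC$ and $S\subseteq[2m]$, define
\[
f_\cB(S)=\min\Big\{\,|S|,\ m,\ \min_{A\in\cB}\big(|S\setminus A|+m-r\big)\Big\}.
\]

\begin{claim}
$f_\cB$ is the rank function of a matroid.
\end{claim}
\begin{proof}
Write $f=f_\cB$. It is monotone and integer valued, $f(\emptyset)=0$, and adding an
element raises it by at most one. For submodularity, take $S,T$ and consider which
terms attain the minimum. Each term is an affine function of the set, so the
inequality holds if the same term serves both. If $f(S)=m$, it follows from
$f(S\cup T)\le m$ and $f(S\cap T)\le f(T)$. If $S$ uses $A$ and $f(T)=|T|$, it follows
from $|(S\cup T)\setminus A|+|S\cap T|\le|S\setminus A|+|T|$. Finally, if $S$ uses $A$
and $T$ uses $A'\ne A$, then $|A\cap A'|\le m-2r$, and
\[
f(S\cup T)+f(S\cap T)\le m+|S\cap T|
\le m+|A\cap A'|+|S\setminus A|+|T\setminus A'|\le f(S)+f(T). \qedhere
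\]
\end{proof}

For $A\in\cC$, the value $f_\cB(A)$ is $m-r$ if $A\in\cB$ and $m$ otherwise. As
$r\ge\gamma m$, we have $(1+\gamma)(m-r)<m$, so no prediction is acceptable for both
values. The term of $A$ can affect $f_\cB(S)$ only if $|S\setminus A|<r$ and
$|S\cap A|>m-r$. Then $S$ is at distance less than $2r$ from $A$, which is true of at
most one word of $\cC$. So each example or query can be answered after inspecting
the membership in $\cB$ of a single word.

Choose $\cB$ uniformly at random, and suppose the algorithm sees at most $|\cC|/2$
values. Condition on its view and on the inspected bits. The other bits are still
fair. The inputs $x$ for which $x\cap[2m]$ is an uninspected word have measure at least
$|\cC|/(2\cdot4^m)\ge50\eps$, and the hypothesis fails at each of them with probability
at least $1/2$. So it fails on more than a $1/50$ fraction of them with probability at
least $24/49>1/3$. This contradicts the guarantee for some $\cB$. The algorithm must
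therefore see more than $|\cC|/2\ge2^{m-1}$ values, and
$m=\Omega(\log(1/\eps)/(\gamma\log(1/\gamma)))$.
\end{proof}

For $\eps\le\gamma^{12}$, the bound of Theorem~\ref{thm:pmac} is
$\tilde O(n)\cdot(1/\eps)^{O(\gamma^{-1}\log(1/\gamma))}$. The two theorems thus
determine the exponent of $1/\eps$ up to a factor $O(\log^2(1/\gamma))$.

\end{document}
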